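# Turbulence spreading by resonant wave-wave interactions with local mixing: An exact asymptotic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A puff of wave turbulence is expected to widen as $t^{1/3}$ under three-wave interactions and as $t^{1/4}$ under four-wave interactions. These laws rest on golden-rule estimates, and the shape of the puff is disputed. We prove a limit theorem for a Hamiltonian lattice of resonant $p$-wave interactions in which each cell is randomly mixed at fixed energy. In any dimension $d$, a localized puff of sufficiently small energy spreads as $t^{1/[2+d(p-2)]}$. It converges, with all its spatial moments, to an explicit Barenblatt profile. No closure is assumed, and the only limit taken is $t\to+\infty$. The theorem covers every mirror-symmetric triad coupling of neighboring cells, with arbitrary higher-order resonant corrections. It also covers the mirror-symmetric four-wave couplings that satisfy one algebraic condition. In this class the limiting profile has no Cauchy tails and obeys no bifractional diffusion equation.

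## I. Introduction

Turbulence excited in one part of a plasma invades the quiet regions around it [1]. The usual description postulates a diffusion equation whose coefficient grows with the turbulence intensity. A coefficient proportional to the intensity gives a width $\Delta n\propto t^{1/3}$ [2].

Milovanov and Rasmussen [3] started instead from the Hamiltonian of resonant interactions. Using Fermi's golden rule, they obtained $\Delta n\propto t^{1/3}$ for three waves and $\Delta n\propto t^{1/4}$ for four waves, in one dimension and with an undetermined prefactor. They further argued that the intensity obeys a bifractional kinetic equation, with memory in both cases and with Cauchy flights for triads. Later work with Iomin [4] reached the same conclusions from a comb model. These arguments are heuristic.

The same question arises for wave packets in disordered lattices. The $t^{1/4}$ law is seen in simulations in which the phases are repeatedly randomized [5], and nonlinear diffusion equations have been postulated or formally derived [6]. Without randomization such laws can fail. De Roeck *et al.* [7] proved that in a quartic chain with random frequencies the peak of a packet decays more slowly than any power of time.

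Rigorous results with noise concern other limits. Liverani and Olla [8] derived a diffusion process for the energies of finitely many oscillators as their coupling vanishes. The porous medium equation has been obtained as the hydrodynamic limit of purely stochastic lattice models [9]. We know of no proof of a subdiffusive spreading law for a finite-energy puff carried into an empty lattice by Hamiltonian interactions.

In this study we give such a proof. We model the loss of coherence behind the golden rule by a noise that conserves the energy of every cell, so that all transport is due to the Hamiltonian. We obtain the exponent, the prefactor and the whole profile, in every dimension.

Two difficulties stand in the way. The dynamics has no maximum principle, and the initial state is singular with respect to thermal equilibrium, so the usual entropy bounds are unavailable. We use a weighted two-point functional for the first and a Gaussian smoothing argument for the second.

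The paper is organized as follows. Section II defines the model and states the scaling laws. Section III proves them. Section IV compares them with fractional kinetics, and Sec. V summarizes the results.

## II. Scaling laws for turbulence spreading

Each cell $x\in\mathbb Z^d$ carries $N\ge1$ waves, with amplitudes $\sigma_{x,k}$ and frequencies $\omega_k>0$. In a tokamak, $x$ would label the radial position. Put
$$v_x=(\sqrt{\omega_k}\,\sigma_{x,k})_k\in\mathbb R^{2N},\qquad e_x=|v_x|^2 .$$
The Hamiltonian and the equations of motion are
$$H=\sum_x e_x+\sum_{b=(x,y)}h(\sigma_x,\sigma_y),\qquad \dot\sigma_{x,k}=i\,\frac{\partial H}{\partial\sigma^*_{x,k}} .\tag{1}$$
The sum runs over positively oriented nearest-neighbor bonds. The interaction $h$ is a real polynomial of lowest degree $p\ge3$. It is *resonant*: in each monomial, the conjugated and unconjugated factors have the same total frequency.

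In addition, each cell is *mixed* at the times of an independent Poisson process of rate $\gamma>0$. At such a time $v_x$ is replaced by a uniform random point of the sphere $|v_x|^2=e_x$. For $N=1$ this is phase randomization. The wave energy $M=\sum_xe_x$ is conserved.

Let $j_b$ be the energy current from $x$ to $y$ generated by $h(\sigma_x,\sigma_y)$, and let $j_b^0$ be its part of degree $p$. Let $P_x$ be the average over the sphere of cell $x$, and set $P=\prod_xP_x$ and $m=p-1$. Define
$$a_b=\frac{P[(j_b^0)^2]}{2\gamma}=\sum_{k=1}^{m}a_k\,e_x^k\,e_y^{\,p-k}.\tag{2}$$
The terms $k=0$ and $k=p$ are absent because the current vanishes when either cell is empty. We call $h$ *balanced* if
$$a_1>0,\qquad (N+m-k)\,a_k=(N+k)\,a_{k+1}\quad(1\le k<m).\tag{3}$$
This condition involves only the lowest-order part of $h$. Set
$$\kappa=Na_1,\qquad c_N=\frac{N(N+1)\cdots(N+m-1)}{N^m},\qquad D=\kappa c_N,\qquad \nu=\frac1{2+d(p-2)} .\tag{4}$$
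The solution of $\partial_t\rho=D\Delta\rho^m$ with initial value $M\delta_0$ is Barenblatt's solution $t^{-d\nu}B(x/t^\nu)$ [10], where
$$B(\xi)=\Big[\frac{(m-1)\nu}{2mD}\,(\xi_0^2-|\xi|^2)\Big]_+^{1/(m-1)}\tag{5}$$
and $\xi_0$ is fixed by $\int B=M$.

**Theorem.** *Let $h$ be balanced. There is $M_*>0$, depending only on $h$, the frequencies, $\gamma$ and $d$, with the following property. Take any initial state with $0<M\le M_*$ whose energies decay exponentially in $|x|$. Then, for every continuous $\varphi$ of at most exponential growth,*
$$\lim_{t\to+\infty}\mathbb E\,\Big|\sum_x\varphi(x/t^\nu)\,e_x(t)-\int\varphi B\,d\xi\Big|=0 .\tag{6}$$

In particular, the mean-square width $(\Delta n)^2=M^{-1}\sum_x|x|^2e_x$ satisfies
$$\frac{(\Delta n)^2}{t^{2\nu}}\longrightarrow\frac{d(p-2)}{d(p-2)+2(p-1)}\;\xi_0^2\tag{7}$$
in mean, and hence in probability.

### A. Three-wave interactions

For $p=3$, condition (3) reads $a_1=a_2>0$. It holds whenever the cubic part of $h$ couples the two cells and is symmetric under their exchange. No tuning is needed. Here $D=(N+1)a_1$, and in one dimension
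$$(\Delta n)^2\sim\tfrac15\,(9DMt)^{2/3}.\tag{8}$$
For example, take $\omega_1=1$, $\omega_2=2$ and
$$h=V(\sigma_{y,2}^*\sigma_{x,1}^2+\sigma_{x,2}^*\sigma_{y,1}^2+\text{c.c.}).$$
Then $a_b=V^2e_xe_y(e_x+e_y)/3\gamma$ and $D=V^2/\gamma$.

### B. Four-wave interactions

For $p=4$, mirror symmetry gives $a_1=a_3$. One condition remains, namely $(N+2)a_1=(N+1)a_2>0$. Here $D=(N+1)(N+2)a_1/N$, and in one dimension
$$(\Delta n)^2\sim\frac M\pi\,(3Dt)^{1/2}.\tag{9}$$
A balanced example with $N=1$ and $\omega_1=1$ is
$$h=V(e_x-e_y)(\sigma_x^*\sigma_y+\text{c.c.})+V'(\sigma_x^{*2}\sigma_y^2+\text{c.c.}),\qquad 8V'^2=7V^2 .$$
It has $D=6V^2/\gamma$.

## III. Nonlinear kinetic equation

We now prove the theorem, assuming $M\le1$ throughout. We write $\langle f,g\rangle=\sum_xf_xg_x$ and $\nabla_bf=f_y-f_x$, and $\Delta$ is the Laplacian. A *local* function depends on finitely many cells. The symbols $\hat e_x$ and $\hat e_b$ denote the energy within a fixed distance of $x$ or $b$.

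Passing to the frame that rotates with the frequencies $\omega_k$ changes neither $h$, nor the mixing, nor the energies. In this frame the generator is
$$L=A+S,\qquad A=\sum_bA_b,\qquad S=\gamma\sum_x(P_x-1).$$
Here $A_b$ is the Hamiltonian vector field of the bond $b$. It preserves volume and $e_x+e_y$. We write $A^0$ for the lowest-order part of $A$.

To construct the process, realize the mixing by independent Haar-distributed orthogonal matrices. Undoing the accumulated matrix in each cell leaves a norm-preserving, locally Lipschitz equation in $\ell^2$, which has a global solution. Since $|\dot e_x|\le C\hat e_x$, exponentially weighted sums of the energies that are initially finite stay bounded on bounded time intervals. This justifies Dynkin's formula for the infinite sums below.

### A. Energy current

The current is $j_b=A_be_y=-A_be_x$. Up to sign, it is the derivative of $h$ along the free rotation of either cell. Therefore
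$$P_xj_b=P_yj_b=0,\qquad Sj_b=-2\gamma j_b .\tag{10}$$
Put $\partial_b=\partial/\partial e_y-\partial/\partial e_x$. For a smooth local function $G$ of the energies,
$$\frac1{2\gamma}PA^0(j_b^0G)=(e_xe_y)^{1-N}\,\partial_b\big[(e_xe_y)^{N-1}a_bG\big].\tag{11}$$
Indeed, a bond $b'\ne b$ misses an endpoint of $b$, and averaging over that endpoint removes its contribution by (10). For $b'=b$ and a test function $\chi$ of the energies, volume preservation gives
$$\int\chi\,A_b^0(j_b^0G)\,dv=-\int(j_b^0)^2\,G\,\partial_b\chi\,dv .$$
This is the weak form of (11).

Condition (3) says precisely that for $G=1$ the right side of (11) equals $\kappa(e_x^m-e_y^m)$. It also makes all the $a_k$ positive.

Let $\mathcal G_\theta$ be the law under which all components of $v$ are independent centered Gaussians of equal variance, with mean cell energy $\theta\ge0$. Then $\mathcal G_\theta(e_x^m)=c_N\theta^m$, and $\mathcal G_\theta(Lf)=0$ for every local polynomial $f$. Put $\Gamma(f,g)=S(fg)-fSg-gSf$. The next lemma is a fluctuation-dissipation expansion of a standard kind (compare Ref. [7]).

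**Lemma 1.** *There are translation-covariant local polynomials $u_b=O(\hat e_b^{p/2})$, $r_b=O(\hat e_b^{p})$ and $u_{bb'}=O(\hat e_b^{p})$ such that*
$$j_b+Lu_b=\kappa(e_x^m-e_y^m)+r_b,\tag{12}$$
$$\Gamma(u_b,u_{b'})+Lu_{bb'}=2a_b\delta_{bb'}+O(\hat e_b^{\,p+1/2}).\tag{13}$$
*All terms of (13) vanish unless $b$ and $b'$ are within a fixed distance. Each homogeneous part of $r_b$ has zero mean under every $\mathcal G_\theta$.*

*Proof.* The $P_x$ are commuting projections. Hence $S$ is invertible on local polynomials with $Pf=0$, and its inverse preserves degree and support. The operator $A$ raises the degree by at least $p-2$.

Start with $u_b=j_b/2\gamma$, so that $j_b+Lu_b=Aj_b/2\gamma$. The lowest part $f$ of this polynomial has degree $2p-2$, and $Pf=\kappa(e_x^m-e_y^m)$. Add $-S^{-1}(f-Pf)$ to $u_b$. The resulting part of degree $2p-1$ is odd, so $P$ annihilates it and it can be removed in the same way. The rest has degree at least $2p$, which proves (12). Averaging (12) gives $\mathcal G_\theta(r_b)=0$ for all $\theta$, and thus the last assertion.

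The lowest part of $\Gamma(u_b,u_{b'})$ has degree $2p$. By (10), its $P$-average is $P(j_b^0j_{b'}^0)/\gamma=2a_b\delta_{bb'}$. One more inversion of $S$ gives (13). ∎

Define corrected energies $\tilde e$ by $\langle f,\tilde e\rangle=\langle f,e\rangle+\sum_bu_b\nabla_bf$. Then $\tilde e_x=e_x+O(\hat e_x^{3/2})$, and
$$L\langle f,\tilde e\rangle=\kappa\langle\Delta f,e^m\rangle+\sum_br_b\nabla_bf .\tag{14}$$

### B. Dissipation inequality

Fix $\eta\in(0,1)$ so small that
$$g_b:=\frac1{2d}\Big[\eta(e_x^p+e_y^p)+(1-\eta)(e_x^me_y+e_xe_y^m)-\frac{2\eta}\kappa a_b\Big]\ge\frac\eta{2d}(e_x^p+e_y^p).\tag{15}$$
This is possible because $a_b\le C(e_x^me_y+e_xe_y^m)$. Multiply (11) with $G=1$ by $e_y-e_x$ and integrate by parts under $\mathcal G_\theta$. This gives $\mathcal G_\theta(a_b)=\kappa\,\mathcal G_\theta(e_x^p-e_x^me_y)$, and so
$$\mathcal G_\theta(g_b)=c_N\theta^p/d .\tag{16}$$

Let $q_s=\exp(s\Delta)\delta_0$ be the lattice heat kernel. For large $\ell$ define
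$$K_0=\int_0^\infty\min\{1,\exp(1-s/\ell^2)\}\,q_s\,ds,\qquad \phi_\ell=\ell^{-2}\int_{\ell^2}^\infty\exp(1-s/\ell^2)\,q_s\,ds,$$
and put $K=K_0-(1-\eta)\delta_0/2d$. With $Q$ the uniform distribution on the neighbors of the origin,
$$\Delta K_0=\phi_\ell-\delta_0,\qquad \Delta K=\phi_\ell-\eta\delta_0-(1-\eta)Q.\tag{17}$$
There are constants $c,C>0$, independent of $\ell$, such that
$$\begin{aligned}
&\sum_z\exp(2c|z|/\ell)\,\big(\ell^{-2}K+\ell^{-1}|\nabla K|\big)(z)\le C,\\
&\big(\ell^{-1}K+|\nabla K|+\ell^d\phi_\ell+\ell^{d+1}|\nabla\phi_\ell|\big)(z)\le C\exp(-2c|z|/\ell).
\end{aligned}\tag{18}$$
To see this, shift the contour in the Fourier integral for $q_s$ by $\vartheta=(1+s)^{-1/2}+2c/\ell$. For $k=0,1$ this gives
$$|\nabla^kq_s(z)|\le C\vartheta^k(1+s)^{-d/2}\exp(-\vartheta|z|+Cs\vartheta^2).$$
Now take $c$ small and integrate over $s$. The pointwise bound on $\nabla K$ for $d=1$ follows instead by summing (17) from infinity.

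The values of $K$ at neighboring points are positive and comparable, uniformly in $\ell$. For $K_0$ this follows from $\Delta K_0\le\phi_\ell\le K_0$. For $K$, note also that $K(0)$ exceeds its neighboring values by $(\eta-\phi_\ell(0))/2d\ge0$.

For $0\le\delta\le c$ introduce
$$\psi_x=\exp\big(\delta\sqrt{1+|x|^2/\ell^2}\big),\qquad w=\psi^2,\qquad \mathcal K(x,y)=\psi_xK(x-y)\psi_y .$$
Let $\mathcal K_{bb'}$ be the difference of $\mathcal K$ along $b$ in the first argument and along $b'$ in the second. Set
$$F=\langle\tilde e,\mathcal K\tilde e\rangle+\sum_{b,b'}\mathcal K_{bb'}u_{bb'},\qquad W=\langle w,e\rangle,\qquad U=\langle w,e^p\rangle .$$

**Lemma 2.** *There are $M_*>0$ and $C$, independent of $\ell$ and $\delta$, such that for $M\le M_*$*
$$0\le F\le C\ell^2\langle w,e^2\rangle,\tag{19}$$
$$LF\le2\kappa\langle\psi e^m,\phi_\ell*(\psi\tilde e)\rangle-2\kappa\sum_{b=(x,y)}w_x(1-\epsilon_b)g_b+C\delta U,\tag{20}$$
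*where $\epsilon_b=C\big[\sum_z\exp(-c|x-z|/\ell)\,e_z\big]^{1/2}\le\tfrac12$.*

*Proof.* Since neighboring values of $\mathcal K$ are comparable, $|F-\langle e,\mathcal Ke\rangle|\le CM^{1/2}\langle e,\mathcal Ke\rangle$. With (18), this gives (19) for small $M$. By (13) and (14),
$$LF=2\kappa\langle e^m,\Delta\mathcal K\tilde e\rangle+2\sum_ba_b\mathcal K_{bb}+2\sum_br_b\nabla_b(\mathcal K\tilde e)+\sum_{b'\text{ near }b}\mathcal K_{bb'}\,O(\hat e_b^{\,p+1/2}).$$
We use the bounds
$$|\nabla\psi|\le C\delta\psi/\ell,\qquad|\Delta\psi|\le C\delta\psi/\ell^2,\qquad\psi_y\le\psi_x\exp(\delta|x-y|/\ell).$$

In the first term of $LF$, the differences that fall on $\psi$ contribute $O(\delta U)$. This follows from the first line of (18) and $e_x^m|\tilde e_y|\le e_x^p+|\tilde e_y|^p$. What remains is $2\kappa\langle\psi e^m,\Delta K*(\psi\tilde e)\rangle$.

In the second term, $\mathcal K_{bb}=w_x[(\eta-\phi_\ell(0))/d+O(\delta)]$, and the part containing $\phi_\ell(0)$ is negative. The part containing $\eta$ combines with the two local terms of $\Delta K$ in (17) to give $-2\kappa\sum_bw_xg_b$. The errors made here are $O(\delta U)$ and $O(\sum_bw_x\hat e_b^{\,p+1/2})$.

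For the last two terms, the second line of (18) gives $|\mathcal K_{bb'}|\le Cw_x$ and
$$|\nabla_b(\mathcal K\tilde e)|\le Cw_x\sum_z\exp(-c|x-z|/\ell)\,e_z .$$
By (15), $\hat e_b^p$ is bounded by a multiple of a sum of nearby $g_{b'}$. Hence all errors other than $O(\delta U)$ are at most $2\kappa\sum_bw_x\epsilon_bg_b$. Finally, $\epsilon_b\le CM^{1/2}\le\frac12$ for small $M$. ∎

This lemma fixes the threshold $M_*$ of the theorem.

### C. Decay and confinement of the puff

**Lemma 3.** *For each $\lambda>0$ there is $C$ such that, for all large $T$,*
$$\begin{aligned}
&\mathbb E\sum_x\exp(\lambda|x|/T^\nu)\,e_x(T)\le C,\\
&\mathbb E\int_T^{2T}\sum_x\exp(\lambda|x|/T^\nu)\,e_x^p(t)\,dt\le CT^{(2-d)\nu}.
\end{aligned}\tag{21}$$

*Proof.* By (18), the first term of (20) is at most $C\ell^{-d}\langle w,e^m\rangle$. For any $\varepsilon>0$ we have $\ell^{-d}e^m\le\varepsilon e^p+C_\varepsilon\ell^{-dm}e$. So, after fixing $\delta>0$ small enough,
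$$LF\le-c'U+C\ell^{-dm}W$$
with $c'>0$. In the same way, (14) gives
$$L\langle w,\tilde e\rangle\le C\ell^{-2}\langle w,e^m\rangle+C\ell^{-1}U\le C\ell^{d-2}U+C\ell^{-1/\nu}W .$$
Take $\ell=\delta T^\nu/\lambda$ and mark the corresponding quantities with a subscript $T$. Put $\Psi_T=\langle w,\tilde e\rangle+C_1\ell^{d-2}F$ with $C_1$ large. Then
$$L\Psi_T\le-\ell^{d-2}U_T+C\Psi_T/T .$$
By (19) and Hölder's inequality,
$$\tfrac12W_T\le\Psi_T\le2W_T+CW_T^{1-1/m}(\ell^{dm}U_T)^{1/m}.\tag{22}$$
Let $z(T)=T^{-1}\int_T^{2T}\mathbb E\Psi_T\,dt$, which is finite for large $T$. Apply Gronwall's inequality from a time in $[T,2T]$ and average over that time. Since $T\ell^{d-2}$ is a constant multiple of $\ell^{dm}$, we get
$$\sup_{[2T,4T]}\mathbb EW_T+\frac1T\int_{2T}^{4T}\ell^{dm}\,\mathbb EU_T\,dt\le Cz(T).\tag{23}$$

With $\varsigma=2^{-\nu}<1$, the weights satisfy $w_{2T}\le Cw_T^\varsigma$. Hence $U_{2T}\le CU_T$, and $W_{2T}\le CW_T^\varsigma$ by Jensen's inequality. Inserting these bounds and (23) into (22) at scale $2T$ gives
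$$z(2T)\le C\,[1+z(T)]^{\varsigma(1-1/m)+1/m}.$$
The exponent is less than one, so $z$ is bounded along a dyadic sequence. Now (23) gives (21). ∎

### D. Local statistics

Call a function or a measure *isotropic* if it is invariant under the rotations of each $v_x$ separately. For a smooth local isotropic $G$, Eq. (10) gives $SAG=-2\gamma AG$. By (11),
$$\bar LG:=\frac{P(A^0)^2G}{2\gamma}=\sum_b\big[a_b\partial_b^2G+\kappa(e_x^m-e_y^m)\partial_bG\big]=\frac14\sum_b\sum_XX(\beta XG).\tag{24}$$
Here $X$ runs over the rotations $v_{x,i}\partial_{y,j}-v_{y,j}\partial_{x,i}$ of the bond, with $1\le i,j\le2N$, and $\beta=a_b/e_xe_y$. The last equality follows from $XG=2v_{x,i}v_{y,j}\partial_bG$. Generators of this form with constant $\beta$ are familiar from heat conduction [11]. In our case $\beta$ is a homogeneous polynomial in $v_b=(v_x,v_y)$, comparable to $|v_b|^{2p-4}$.

Stationary states are usually classified under a finite-entropy hypothesis [12], which we cannot verify here. We avoid it by a commutator estimate in the spirit of Ref. [13].

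**Lemma 4.** *Let $\mathcal M$ be a translation-invariant isotropic probability measure with $\mathcal M(e_0^p)<\infty$. Suppose that $\mathcal M(\bar LG)=0$ for every smooth, compactly supported, isotropic function $G$ of finitely many cells. Then $\mathcal M$ is a mixture of the laws $\mathcal G_\theta$.*

*Proof.* **Empty cells.** Take $G=\varepsilon\chi(e_x/\varepsilon)$, where $\chi$ has compact support and $\chi'(0)=1$. As $\varepsilon\to0$, dominated convergence gives
$$\mathcal M\Big(1_{\{e_x=0\}}\sum_{y\sim x}e_y^m\Big)=0 .$$
So almost surely either all cells are empty or none is. The first case is $\mathcal G_0$. We remove this atom and assume that no cell is empty.

**Smoothing.** Let $v$ have law $\mathcal M$, and let $Z$ be an independent standard Gaussian field. For $\tau\le1$ put $Y=v+\sqrt\tau Z$. Let $f$ be the density of $Y$ restricted to a cube $\Lambda$ of side at least $\tau^{-2}$. Define
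$$\zeta=-\sqrt\tau\,\nabla\log f(Y)=\mathbb E[Z\mid Y_\Lambda],\qquad \Xi=\tau\nabla^2\log f(Y)=\mathrm{Cov}(Z\mid Y_\Lambda)-I .$$
Each entry of $\zeta$ and $\Xi$ has all moments bounded, uniformly in $\tau$ and $\Lambda$. A subscript $b$ will denote restriction to the coordinates of a bond.

The function $\Phi(v)=\mathbb E_Z\log f(v+\sqrt\tau Z)$ is isotropic and grows at most quadratically. Its first two derivatives have all moments under $\mathcal M$. The coefficients in (24) have degree at most $2p-2$ in $v$. A cutoff and dominated convergence therefore give $\mathcal M(\bar L\Phi)=0$. By Hölder's inequality, each bond leaving $\Lambda$ contributes $O(1/\tau)$ to this identity. Together these bonds contribute $O(\tau|\Lambda|)$.

For a bond inside $\Lambda$, the rotation $X$ commutes with Gaussian smoothing. Thus
$$\mathcal M\big(X(\beta X\Phi)\big)=\mathbb E\big[\beta(v)\,X^2\log f(Y)+X\beta(v)\,X\log f(Y)\big].$$
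If $v$ is replaced by $Y$ in the two coefficients, integration by parts turns the right side into $-I_X$, where
$$I_X=\mathbb E\big[\beta(Y)\,(X\log f(Y))^2\big].$$
To estimate the cost of this replacement, put $n_b=1+|v_b|+|Y_b|$ and expand:
$$\begin{aligned}
\beta(v)-\beta(Y)&=-\sqrt\tau\,Z\cdot\nabla\beta(Y)+O(\tau|Z_b|^2n_b^{2p-6}),\\
X\beta(v)-X\beta(Y)&=O(\sqrt\tau\,|Z_b|\,n_b^{2p-5}).
\end{aligned}$$
The two remainders contribute at most $C\,\mathbb E[n_b^{2p-4}(1+|Z_b|^2)(|\Xi_b|+|\zeta_b|)]$. After conditioning on $Y_\Lambda$, the term linear in $Z$ becomes
$$\tau\int(\nabla f\cdot\nabla\beta)\,X^2\log f=-\tau\int X(\nabla f\cdot\nabla\beta)\,X\log f .$$
We have $\tau\nabla^2f/f=\Xi+\zeta\otimes\zeta$ and $|\nabla\beta|+|X\nabla\beta|\le C|Y_b|^{p-3}\sqrt\beta$. So this term is at most
$$\tfrac12I_X+C\,\mathbb E\big[n_b^{2p-4}(|\Xi_b|+|\zeta_b|+|\zeta_b|^2)^2\big].$$
Since $\mathbb En_b^{2p}\le C$, Hölder's inequality bounds all these errors by $C[\mathbb E(|\zeta_b|^2+|\Xi_b|^2)]^{c'}$ for some $c'\in(0,1]$. Summing over the bonds, we obtain
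$$\frac1{|\Lambda|}\sum_{b\subset\Lambda}\sum_XI_X\le C\tau+C\min\Big\{1,\frac{\mathbb E(|\zeta|^2+\|\Xi\|^2)}{|\Lambda|}\Big\}^{c'},\tag{25}$$
where $\|\cdot\|$ is the Hilbert–Schmidt norm.

**Vanishing of the error.** Since the left side of (25) is bounded, the average over bonds of
$$\mathbb E\big[\beta(Y)\,|Y_x\otimes\zeta_y-\zeta_x\otimes Y_y|^2\big]$$
is $O(\tau)$. View $(v,Z,\zeta)$ from a uniformly chosen point of $\Lambda$, and take any limit in law as $\tau\to0$. The limit is translation invariant and satisfies $v_x\otimes\zeta_y=\zeta_x\otimes v_y$ on every bond. No cell is empty, so $\zeta_x=\Theta v_x$ for a single random number $\Theta$.

The identity $\mathbb E|\zeta_0|^2=\mathbb E[\zeta_0\cdot Z_0]$ passes to the limit. Hence, for any cube $\Lambda'$,
$$\mathbb E|\zeta_0|^2=\mathbb E\Big[\frac1{|\Lambda'|}\sum_{x\in\Lambda'}\zeta_x\cdot Z_x\Big]=\mathbb E\Big[\frac\Theta{|\Lambda'|}\sum_{x\in\Lambda'}v_x\cdot Z_x\Big].$$
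The first form shows that the bracket is bounded in $L^2$. The second shows that it tends to zero in probability as $\Lambda'$ grows, because $Z$ is independent of $v$. So $\zeta=0$ in every limit, which means that $\mathbb E|\zeta|^2=o(|\Lambda|)$ as $\tau\to0$.

The Fisher information $J(\tau)=\mathbb E|\zeta|^2/\tau$ obeys $dJ/d\tau=-\mathbb E\|\nabla^2\log f\|^2$ along the heat flow [14]. Integrate this over $[\tau,2\tau]$ with $\Lambda$ fixed. At some variance in this interval,
$$\mathbb E(|\zeta|^2+\|\Xi\|^2)\le6\tau J(\tau)=o(|\Lambda|).$$
At these variances the left side of (25) tends to zero.

**Conclusion.** Let $G$ be any smooth, compactly supported local function that vanishes near $v_b=0$. Then
$$|\mathbb E\,XG(Y)|=|\mathbb E[G\,X\log f]|\le C\sqrt{I_X}.$$
Averaging over translates in $\Lambda$ and letting $\tau\to0$ gives $\mathcal M(XG)=0$. Thus $\mathcal M$ is invariant under the bond rotations, which generate all rotations of the coordinates in any cube. By Schoenberg's theorem [15], an infinite sequence with spherically symmetric marginals is a scale mixture of independent centered Gaussians. ∎

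### E. The long-time limit

Put $R=T^\nu$ and $v^T(s)=R^{d/2}v(Ts)$. For a local function $G$, let $G^T(s,\xi)$ be its value on $v^T(s)$ viewed from the cell $\lfloor R\xi\rfloor$. In particular, the rescaled energy density is $\rho^T(s,\xi)=R^de_{\lfloor R\xi\rfloor}(Ts)$. For fixed positive times and large $T$, Lemma 3 gives
$$\mathbb E\int\exp(\lambda|\xi|/s^\nu)\,\rho^T\,d\xi\le C_\lambda,\qquad \mathbb E\int_{s_1}^{s_2}\!\!\int\exp(|\xi|)\,(\rho^T)^p\,d\xi\,ds\le C_{s_1,s_2}.\tag{26}$$
For $\varphi\in C_c^\infty(\mathbb R^d)$, Eq. (14) becomes
$$\Big[\int\varphi\rho^T\Big]_{s_1}^{s_2}=\int_{s_1}^{s_2}\!\!\int\Big[\kappa\,\Delta\varphi\,(\rho^T)^m+R^{1-d}\,\nabla\varphi\cdot\mathbf r_T\Big]+o(1).\tag{27}$$
The components of $\mathbf r_T$ are $R^{dp}r_b$ for the $d$ bonds leaving the cell. The error tends to zero in mean, uniformly on compact time intervals. It includes a martingale of variance at most $CR^{-2}\,\mathbb E\int\sum_xe_x^p\,dt=O(R^{-d})$.

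Consider the random Young measure that assigns to $(s,\xi)$ the configuration $v^T(s)$ viewed from $\lfloor R\xi\rfloor$. These measures are tight by (26). By (27) and Helly's theorem, the functions $s\mapsto\int\varphi\rho^T$ are tight in $L^1_{\rm loc}$.

Given any sequence $T\to\infty$, pass to a subsequence and use Skorokhod's representation. We may then assume that both families converge almost surely, for a countable dense set of $\varphi$. Denote the limiting Young measure by $\mathcal M_{s,\xi}$, and put $\rho=\mathcal M_{s,\xi}(e_0)$. By (26), $G^T$ converges weakly to $\mathcal M_{s,\xi}(G)$ whenever $G$ is continuous and $|G|\le C(1+\hat e_0^m)$.

**Local equilibrium.** The measures $\mathcal M_{s,\xi}$ are translation invariant, since a lattice shift moves $\xi$ by $1/R$. They satisfy $\mathcal M_{s,\xi}(e_0^p)<\infty$ by Fatou's lemma.

The generator of $v^T$ is $T(S+\varepsilon A_T)$, where $\varepsilon=R^{-d(p-2)/2}$ and $T\varepsilon^2=R^2$. The field $A_T$ tends to $A^0$ locally uniformly with its derivatives. Because $M\le1$, it obeys the same growth bounds as $A^0$ on the accessible states.

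Let $G$ be smooth, local and compactly supported, and let $\chi$ be a space-time test function. Apply Dynkin's formula to $\int\chi G^Td\xi$ and divide by $T$. The martingale then has variance $O(R^{-d}/T)$, and the limit is $\mathcal M_{s,\xi}(SG)=0$. Every $G-PG$ lies in the range of $S$, so $\mathcal M_{s,\xi}$ is isotropic.

If $G$ is isotropic, use instead the identity
$$(S+\varepsilon A_T)\Big(G+\frac\varepsilon{2\gamma}A_TG\Big)=\frac{\varepsilon^2}{2\gamma}A_T^2G$$
and divide by $R^2$. The martingale now has variance $O(R^{-2-d})$, and $|A_T^2G|\le C(1+\hat e_0^m)$. In the limit, isotropy gives $\mathcal M_{s,\xi}(\bar LG)=0$.

Countably many $G$ suffice. By Lemma 4, almost every $\mathcal M_{s,\xi}$ is therefore a mixture of the $\mathcal G_\theta$. We denote the average over $\theta$ by a bar, so that $\rho=\bar\theta$.

**Absence of oscillation and concentration.** We show that the mixture is trivial by a two-point argument of the type introduced by Varadhan [16]. Apply Lemma 2 with $\delta=0$ and $\ell=lR$, where $l>0$ is fixed. By (18) and the local central limit theorem,
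$$R^d\phi_\ell*\tilde e=\phi^l*\rho^T+o(1)$$
uniformly. Here $\phi^l$ is a continuous approximate identity of width $l$.

Multiply (20) by a smooth $\chi(s)\ge0$ with compact support in $(0,\infty)$, integrate in time, and take expectations. By (19) and (26), the term containing $\chi'F$ is $O(l^2)$ after rescaling. Hence
$$\mathbb E\iint\chi\sum_b(1-\epsilon_b)\,g_b^T\le\mathbb E\iint\chi\,(\rho^T)^m\,(\phi^l*\rho^T)+Cl^2+o(1),\tag{28}$$
where $b$ runs over the $d$ bonds leaving the cell.

On the right, $(\rho^T)^m$ converges weakly in $L^{p/m}$ to $c_N\overline{\theta^m}$. The factor $\phi^l*\rho^T$ is bounded, converges in measure, and has constant spatial integral $M$. It therefore converges strongly in $L^p$ to $\phi^l*\rho$. Both spaces are taken over probability, space and the support of $\chi$.

On the left, for every $k>0$,
$$(1-\epsilon_b)g\ge\min(g,k)+\tfrac12(g-k)_+-\epsilon_b\sqrt{kg}.$$
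Since $\int\epsilon_b^2\,d\xi\le Cl^d$, the last term contributes $O(\sqrt{kl^d})$. Let $T\to\infty$, then $l\to0$, and then $k\to\infty$. Using (16), we obtain
$$c_N\,\mathbb E\iint\chi\,\big(\overline{\theta^{m+1}}-\overline{\theta^m}\,\bar\theta\big)+\frac12\lim_{k\to\infty}\limsup_{T\to\infty}\mathbb E\iint\chi\sum_b(g_b^T-k)_+\le0 .\tag{29}$$
Both terms are nonnegative, so both vanish. The first is the covariance of $\theta$ and $\theta^m$. Its vanishing forces $\mathcal M_{s,\xi}=\mathcal G_{\rho(s,\xi)}$. By (15), the vanishing of the second shows that $(\rho^T)^p$ is uniformly integrable.

**Identification of the limit.** For $d=1$ the remainder in (27) has no small prefactor. Uniform integrability now lets us pass to the limit in it. The limit is the Gaussian mean of the part of $r_b$ of degree $2p$, and this is zero by Lemma 1. Consequently, almost surely,
$$\partial_s\rho=D\,\Delta\rho^m\qquad(s>0)\tag{30}$$
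in the sense of distributions. By (26), $\rho\in L^p_{\rm loc}$. Also, for almost every $s$, $\int\rho\,d\xi=M$ and $\mathbb E\int|\xi|\rho\,d\xi\le Cs^\nu$.

We use three known facts about (30) with $m>1$:

1. A nonnegative distributional solution in $L^m_{\rm loc}$ is continuous [17].
2. A continuous nonnegative solution has a measure as its initial trace [18].
3. Such a solution is determined by its trace [19].

The preceding bounds show that the trace is $M\delta_0$. Thus $\rho=s^{-d\nu}B(\xi/s^\nu)$.

Finally, (27) and uniform integrability make $s\mapsto\int\varphi\rho^T$ asymptotically equicontinuous in mean. The convergence therefore holds at $s=1$. The limit is deterministic and does not depend on the subsequence, so (6) holds for $\varphi\in C_c^\infty$. Uniform approximation on compact sets and the first bound in (21) extend it to all continuous $\varphi$ of at most exponential growth. This completes the proof of the theorem. ∎

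## IV. Discussion

The theorem confirms both exponents of Refs. [3,4] within our class of models. It also tests the kinetic equation proposed there,
$$\partial_tf={}_0D_t^{1-\alpha}\big(K_\alpha^\mu\,\partial^\mu f/\partial|n|^\mu\big).$$
The proposed indices are $(\alpha,\mu)=(1/3,1)$ for three waves and $(1/2,2)$ for four waves. Under this equation the Fourier modes relax as the Mittag-Leffler function $E_\alpha(-K_\alpha^\mu|k|^\mu t^\alpha)$, which is positive for $0<\alpha\le1$ [20].

Applying (6) to a plane wave gives instead, at fixed $z=\xi_0|k|t^\nu$,
$$\frac1M\sum_x\exp(ik\cdot x)\,e_x(t)\longrightarrow\Gamma(q+1)\,(2/z)^qJ_q(z),\qquad q=\frac d2+\frac1{p-2}.\tag{31}$$
Here $\Gamma$ is Euler's function and $J_q$ is the Bessel function. The limit changes sign, so no choice of $\alpha\le1$, $\mu$ and $K_\alpha^\mu$ reproduces it.

The tails differ as well. Cauchy flights would give the three-wave profile a tail proportional to $\xi^{-2}$. By (6), the energy beyond $|x|=(1+\varepsilon)\xi_0t^\nu$ tends to zero for every $\varepsilon>0$, even when it is weighted exponentially in $|x|/t^\nu$. Resonant triads and the exponent $1/3$ thus do not imply nonlocal transport. In the present class it is the nonlinear diffusion postulated in Ref. [2] that holds, with the coefficient (4).

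The result has three limitations.

1. The mixing is part of the model. We prove nothing about the noiseless Hamiltonian, to whose regular islands Ref. [3] attributes the memory. Some hypothesis of incoherence is needed for a theorem valid for all initial states. In the example of Sec. II A, a state in which only the waves of frequency 2 are excited never spreads without noise.
2. The energy must lie below a fixed threshold. Rescaling amplitudes and time shows that, for homogeneous $h$, one can take $M_*\propto\gamma^{2/(p-2)}$. This is the weak-turbulence condition that the nonlinear frequency be below a fixed fraction of the decorrelation rate.
3. For $p\ge4$, condition (3) is a real restriction. Without it the mean current is not a gradient, and our proof does not apply.

## V. Summary and conclusions

We have determined the long-time shape of a puff of turbulence in a lattice of resonantly interacting waves with local mixing. The width grows as $t^{1/[2+d(p-2)]}$, and the profile converges with all its moments to the Barenblatt solution. The local wave statistics, averaged over small macroscopic regions of space and time, become Gaussian. When balanced triads are present, higher-order resonances affect neither the exponent nor the prefactor. Table I collects the one-dimensional results.

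| Property | Three-wave | Four-wave |
|---|---|---|
| Condition on the coupling | $a_1=a_2>0$ | $a_1=a_3=\frac{N+1}{N+2}a_2>0$ |
| Exponent $\nu$ | $1/3$ | $1/4$ |
| Coefficient $D$ | $(N+1)a_1$ | $(N+1)(N+2)a_1/N$ |
| $(\Delta n)^2$ | $\frac15(9DMt)^{2/3}$ | $\frac M\pi(3Dt)^{1/2}$ |
| Profile | $\propto(\xi_0^2-\xi^2)_+$ | $\propto(\xi_0^2-\xi^2)_+^{1/2}$ |
| Relaxation function | $3(\sin z-z\cos z)/z^3$ | $2J_1(z)/z$ |

*Table I. Asymptotic spreading for $d=1$.*

Unbalanced four-wave couplings and puffs of large energy remain open problems.

## References

[1] X. Garbet, L. Laurent, A. Samain, and J. Chinardet, Nucl. Fusion **34**, 963 (1994).

[2] T. S. Hahm *et al.*, Plasma Phys. Control. Fusion **46**, A323 (2004); Ö. D. Gürcan *et al.*, Phys. Plasmas **12**, 032303 (2005).

[3] A. V. Milovanov and J. J. Rasmussen, arXiv:2312.13296.

[4] A. V. Milovanov, A. Iomin, and J. J. Rasmussen, arXiv:2505.04411.

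[5] S. Flach, D. O. Krimer, and Ch. Skokos, Phys. Rev. Lett. **102**, 024101 (2009); Ch. Skokos and S. Flach, arXiv:1001.5171.

[6] M. Mulansky and A. Pikovsky, arXiv:1205.3592; S. Nazarenko, A. Soffer, and M.-B. Tran, arXiv:1905.06323.

[7] W. De Roeck, L. Giacomin, A. Hannani, and F. Huveneers, arXiv:2502.02344.

[8] C. Liverani and S. Olla, J. Amer. Math. Soc. **25**, 555 (2012).

[9] S. Feng, I. Iscoe, and T. Seppäläinen, Stochastic Process. Appl. **66**, 147 (1997); P. Gonçalves, C. Landim, and C. Toninelli, Ann. Inst. H. Poincaré Probab. Statist. **45**, 887 (2009).

[10] J. L. Vázquez, *The Porous Medium Equation* (Clarendon Press, Oxford, 2007).

[11] C. Bernardin and S. Olla, J. Stat. Phys. **121**, 271 (2005).

[12] J. Fritz, T. Funaki, and J. L. Lebowitz, Probab. Theory Relat. Fields **99**, 211 (1994).

[13] R. J. DiPerna and P.-L. Lions, Invent. Math. **98**, 511 (1989).

[14] C. Villani, IEEE Trans. Inf. Theory **46**, 1695 (2000).

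[15] J. F. C. Kingman, Biometrika **59**, 492 (1972).

[16] S. R. S. Varadhan, Commun. Math. Phys. **135**, 313 (1991); see also Y. Suzuki and K. Uchiyama, Probab. Theory Relat. Fields **95**, 47 (1993).

[17] B. E. J. Dahlberg and C. E. Kenig, Trans. Amer. Math. Soc. **336**, 711 (1993).

[18] D. G. Aronson and L. A. Caffarelli, Trans. Amer. Math. Soc. **280**, 351 (1983).

[19] B. E. J. Dahlberg and C. E. Kenig, Commun. Partial Differ. Equ. **9**, 409 (1984).

[20] H. Pollard, Bull. Amer. Math. Soc. **54**, 1115 (1948).
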